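\documentclass{amsart}
\usepackage{amssymb}
\def\curl{\operatorname{curl}}
\def\div{\operatorname{div}}
\def\R{\mathbb{R}}
\def\BB{\mathcal{B}}
\def\DD{\mathcal{D}}
\def\EE{\mathcal{E}}
\def\LL{\mathcal{L}}
\def\TT{\mathcal{T}}
\def\la{\langle}
\def\ra{\rangle}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Constraint-preserving boundary conditions with edges and corners]
{Strong Well-Posedness of Radiation-Controlling Constraint-Preserving Boundary Conditions on Domains with Edges and Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The vector wave equation with Alekseenko's radiative constraint-preserving boundary conditions is shown to be well-posed on every bounded Lipschitz domain. There is no loss of derivatives, the boundary data are only square integrable, and the data may violate the constraint. On star-shaped domains the estimate is uniform in time and unforced solutions decay exponentially. On a polyhedron, the full gradient is controlled in the interior if and only if the polyhedron is convex. It is controlled on the boundary, as in the Kreiss estimate, if and only if all dihedral angles are less than $2\pi/3$. The boundary conditions must include one scalar condition along each edge. Without it there are infinitely many constraint-violating $H^1$ solutions with zero data, even in a cube.
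\end{abstract}

\section{Introduction}

In free evolution schemes for Einstein's equations the constraints are imposed initially and afterwards only monitored. The conditions at an artificial boundary must then preserve the constraints and also let radiation out. Computational domains are often boxes (e.g., \cite{SSPR}), whereas the general well-posedness theory for such conditions assumes a smooth boundary; see the review \cite{ST}.

The standard model problem is the vector wave equation
\begin{equation}\label{wave}
\partial_t^2u=\Delta u+f
\end{equation}
with the constraint $C:=\div u=0$. Alekseenko \cite{A} proposed to impose, on each face of a convex polyhedron,
\begin{equation}\label{face}
\kappa\,\partial_tu_\tau+\partial_nu_\tau-\nabla_\Gamma u_n=g_\tau,\qquad
\partial_tu_n+\kappa\,\partial_nu_n=g_n .
\end{equation}
Here $u_\tau$ and $u_n$ are the tangential and normal parts of $u$, and $\kappa>0$ is a constant. In the notation of \cite{A}, $\kappa=(1-\alpha)/(1+\alpha)$. The main estimate there \cite[Theorem~7]{A} bounds $\partial_tu$, $\curl u$ and $\div u$ in $L^2$, with a constant growing like $e^T$. It requires both $g_\tau$ and $\partial_tg_n+\div_\Gamma g_\tau$ to be in $H^{1/2}$, and its proof uses an extra derivative of the initial constraint violation. The Kreiss condition is verified for a half-space. It is suggested in \cite{A} that the remaining components of the gradient can be controlled only under additional assumptions, such as the gauge condition of \cite{RS}.

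For smooth boundaries much more is now known. Kreiss and Winicour \cite{KW} and Kreiss, Reula, Sarbach and Winicour \cite{KRSW1,KRSW2} proved strong well-posedness of constraint-preserving Sommerfeld conditions, including the harmonic Einstein equations. Their estimate bounds all first derivatives, in the interior and on the boundary, by the $L^2$ norm of the boundary data. We call it the \emph{Kreiss estimate}. The proof needs boundary conditions that are triangular in a smooth frame. Conditions (\ref{face}) have this structure on each face: the condition for $u_n$ decouples and supplies data for $u_\tau$. It is lost at an edge, because the normal to one face has a component tangent to the next.

Corners can destroy well-posedness even when each face is stable \cite{O}. The positive results for domains with corners that we know concern reflecting Dirichlet--Neumann conditions \cite{AT,CPRST} or dissipative conditions for symmetric systems \cite{HR}. Conditions (\ref{face}) are of neither kind, as they are not dissipative for the usual energy.

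In this paper we determine what survives at edges and corners.
\begin{enumerate}
\item On every bounded Lipschitz domain the problem is well-posed for $L^2$ boundary data and constraint-violating data. The solution has $L^2$ boundary values of $\partial_tu$, $\curl u$ and $\div u$ (Theorem~\ref{main}). Compatible data preserve the constraint (Theorem~\ref{pres}).
\item On star-shaped domains the estimate is uniform in $T$, and unforced solutions decay exponentially (Theorem~\ref{decay}).
\item On a polyhedron the full gradient estimate holds exactly when the polyhedron is convex, with no gauge condition. The Kreiss estimate holds exactly when all dihedral angles are less than $2\pi/3$ (Theorems~\ref{grad}--\ref{sharp}).
\item Conditions (\ref{face}) must be supplemented by $u\cdot(n_1+n_2)=0$ on the edge between faces with normals $n_1,n_2$. Our formulation contains this condition automatically. If it is dropped, uniqueness and constraint preservation both fail (Theorem~\ref{nonu}).
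\end{enumerate}
We treat the flat metric only, and we do not consider the reflecting endpoints $\alpha=\pm1$ that \cite{A} also allows.

The observation that $C$ obeys a closed scalar problem is taken from \cite{A}. We solve that problem one derivative below the energy level by transposition, in the manner of \cite{LLT}. The other tools are Rellich and Morawetz multipliers (cf.\ \cite{Ko,Mo}) and elliptic regularity in nonsmooth domains. The embedding in Section~5 is a close relative of the $H^1$ regularity for time-harmonic Maxwell fields with impedance conditions proved by Nicaise and Tomezyk \cite{NT}. The need for corner conditions is familiar from second order absorbing conditions for the scalar wave equation \cite{BJR}.

Section~2 formulates the problem. Section~3 solves it with the boundary value of $C$ prescribed, and Section~4 finds the correct boundary value. Sections~5 and~6 give the gradient estimates, and Section~7 gives the counterexamples.

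\section*{Notations}

Throughout, $\Omega\subset\R^3$ is a bounded Lipschitz domain with boundary $\Gamma$ and outward unit normal $n$. We put $Q=(0,T)\times\Omega$, $\Sigma=(0,T)\times\Gamma$, $\Box=\partial_t^2-\Delta$, $w_n=w\cdot n$ and $w_\tau=w-w_nn$. The product and norm of $L^2(\Omega)$ are $(\cdot,\cdot)$ and $\|\cdot\|$. Other $L^2$ norms carry the set as a subscript, and $\la\cdot,\cdot\ra$ is the pairing on $\Gamma$. The constants $M$ and those implied by $\lesssim$ depend only on $\Omega$, $\kappa$ and $T$.

For a tangential field $v\in L^2(\Gamma)$ define $\div_\Gamma v\in H^{-1}(\Gamma)$ by $\la\div_\Gamma v,\phi\ra=-\la v,\nabla_\Gamma\phi\ra$, and put $\curl_\Gamma v=\div_\Gamma(v\times n)$. Then $\curl_\Gamma u_\tau=n\cdot\curl u$. Let
\[
Y=\{u\in L^2(\Omega)^3:\ \curl u,\ \div u\in L^2(\Omega),\ u_\tau\in L^2(\Gamma)\}
\]
with its graph norm. We use two known facts \cite{Co,CD}. First, for fields with $u$, $\curl u$ and $\div u$ in $L^2(\Omega)$, one has $u_\tau\in L^2(\Gamma)$ if and only if $u_n\in L^2(\Gamma)$, and the two graph norms are equivalent. Second, $C^\infty(\overline\Omega)^3$ is dense in $Y$. If $\phi\in H^1(\Omega)$ and $\nabla\phi\in Y$, then $\phi|_\Gamma\in H^1(\Gamma)$ and $\nabla_\Gamma\phi=(\nabla\phi)_\tau$.

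We fix a smooth vector field $h$ with $h_n\ge\delta>0$ on $\Gamma$. We call $\Omega$ \emph{star-shaped} if it is star-shaped with respect to a ball, which we center at the origin. In that case we take $h=x$. Convex domains are star-shaped.

A \emph{polyhedron} is a Lipschitz domain with finitely many plane faces $\Gamma_j$. The interior dihedral angle at an edge $e$ is $\omega_e\ne\pi$. The polyhedron is convex exactly when all $\omega_e<\pi$.

\section{Boundary conditions and the edge condition}

Let $a(u,v)=(\curl u,\curl v)+(\div u,\div v)$. For smooth fields,
\begin{equation}\label{green}
a(u,v)+(\Delta u,v)=\la\BB u,v\ra,\qquad \BB u=\curl u\times n+(\div u)\,n .
\end{equation}
On a plane face, conditions (\ref{face}) can be written as
\begin{align}
\kappa\,\partial_tu_\tau+(\BB u)_\tau&=g_\tau,\label{bct}\\
\partial_tu_n+\kappa\bigl((\BB u)_n-\div_\Gamma u_\tau\bigr)&=g_n.\label{bcn}
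\end{align}
In this form they make sense on any Lipschitz boundary.

We say that $u$ \emph{solves} (\ref{wave}) if
\[
u\in C([0,T];Y)\cap C^1([0,T];L^2(\Omega)),\qquad u|_\Gamma\in H^1(0,T;L^2(\Gamma)),
\]
and there is a field $\BB u\in L^2(\Sigma)^3$ such that
\begin{equation}\label{weak}
\frac{d}{dt}(\partial_tu,v)+a(u,v)=(f,v)+\la\BB u,v\ra\qquad\text{for all }v\in Y .
\end{equation}
This determines $\BB u$, whose normal part is the boundary value of $C$. The data are $u_0=u(0)$, $u_1=\partial_tu(0)$, $f\in L^1(0,T;L^2(\Omega))$ and $g=g_\tau+g_nn\in L^2(\Sigma)^3$. Equation (\ref{bcn}) is understood in $L^2(0,T;H^{-1}(\Gamma))$.

If (\ref{bcn}) holds, then $\sigma:=\div_\Gamma u_\tau$ belongs to $L^2(\Sigma)$. Also $\partial_t\sigma\in L^2(0,T;H^{-1}(\Gamma))$. By the trace theorem of Lions and Magenes \cite[Ch.~1]{LM}, $\sigma$ is continuous with values in $H^{-1/2}(\Gamma)$, and
\begin{equation}\label{sigma}
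\sup_t\|\sigma(t)\|^2_{H^{-1/2}(\Gamma)}\lesssim\|\sigma(0)\|^2_{H^{-1/2}(\Gamma)}+\|\sigma\|_\Sigma\|\partial_tu_\tau\|_\Sigma
\end{equation}
uniformly in $T$. So every solution is continuous with values in
\[
X=\{u\in Y:\ \div_\Gamma u_\tau\in H^{-1/2}(\Gamma)\},
\]
which we give the graph norm. In particular $u_0\in X$ is necessary. We measure the data by
\[
\DD=\|u_0\|_X+\|u_1\|+\|f\|_{L^1(0,T;L^2)}+\|g\|_\Sigma .
\]

\begin{remark}
Let faces $\Gamma_1,\Gamma_2$ of a polyhedron meet along $e$. Let $n_1,n_2$ be their normals and $\nu_1,\nu_2$ their outward conormals at $e$. If a tangential field $v$ is $H^1$ on each face, then $\div_\Gamma v$ is the facewise divergence minus a line measure on each edge, with density
\[
[v]_e=v|_{\Gamma_1}\cdot\nu_1+v|_{\Gamma_2}\cdot\nu_2 .
\]
All other terms of (\ref{bcn}) are functions, so (\ref{bcn}) includes the condition $[u_\tau]_e=0$. Plane geometry gives
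\begin{equation}\label{geom}
\nu_1+\nu_2=\theta_e\,(n_1+n_2),\qquad\theta_e=\cot(\omega_e/2)\neq0 .
\end{equation}
For continuous $u$ the edge condition is therefore $u\cdot(n_1+n_2)=0$.
\end{remark}

We shall use the following Rellich identity. Put
\begin{gather*}
J(w)=\int_\Gamma\Bigl(\tfrac12h_n(w_n^2-|w_\tau|^2)+(h\cdot w_\tau)w_n\Bigr),\\
K(w)=\int_\Omega\Bigl(w\cdot(w\cdot\nabla)h-\tfrac12|w|^2\div h\Bigr).
\end{gather*}

\begin{lemma}\label{rellich}
For $w\in Y$ we have $J(w)=(w\div w+\curl w\times w,\,h)+K(w)$. Moreover,
\[
\tfrac\delta4\|w_n\|_\Gamma^2-M\|w_\tau\|_\Gamma^2\le J(w)\le M\|w_n\|_\Gamma^2-\tfrac\delta4\|w_\tau\|_\Gamma^2 .
\]
If $h=x$, then $K(w)=-\frac12\|w\|^2$.
\end{lemma}

\begin{proof}
For smooth $w$, contract $\div(w\otimes w-\frac12|w|^2I)=w\div w+\curl w\times w$ with $h$ and integrate by parts. The identity extends to $Y$ by density. The bounds follow from Young's inequality.
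\end{proof}

\section{Evolution with a prescribed boundary value of the constraint}

We first construct solutions that are smooth in time, for a vector and a scalar problem together. Let $(W,b,\gamma v)$ be either $(Y,a,v_\tau)$ or $(H^1(\Omega),(\nabla\cdot,\nabla\cdot),v|_\Gamma)$. Give $W$ the squared norm $\|v\|^2+b(v,v)+\|\gamma v\|^2_\Gamma$, and consider
\begin{equation}\label{abs}
\frac d{dt}(\partial_tu,v)+b(u,v)+\kappa\la\partial_t\gamma u,\gamma v\ra=(f,v)+\ell(t)(v),\qquad v\in W .
\end{equation}
On $W\times L^2$ define $\mathcal A(u,w)=(w,z)$ whenever $w\in W$, $z\in L^2$ and $(z,v)+b(u,v)+\kappa\la\gamma w,\gamma v\ra=0$ for all $v\in W$. For $U=(u,w)$ in its domain,
\[
(\mathcal AU,U)_{W\times L^2}=(w,u)+\la\gamma w,\gamma u\ra-\kappa\|\gamma w\|_\Gamma^2\le M\|U\|_{W\times L^2}^2 .
\]
By the Lax--Milgram lemma $\lambda-\mathcal A$ is onto for $\lambda>0$. Hence $\mathcal A$ generates a strongly continuous semigroup.

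Let $f\in C_c^\infty((0,T);L^2)$ and $\ell\in C_c^\infty((0,T);W')$. Define $p(t)\in W$ by $(p,v)+b(p,v)+\kappa\la\gamma p,\gamma v\ra=\ell(v)$. For $U=(u-p,\partial_tu-p)$, equation (\ref{abs}) becomes $U'=\mathcal AU+(p-p',\,f+p-p')$. So for initial data in the dense set $\bigcap_kD(\mathcal A^k)$ there is a solution in $C^\infty([0,T];W)$. We call such solutions \emph{regular}.

Solutions of (\ref{abs}) in $C([0,T];W)\cap C^1([0,T];L^2)$ are unique. Indeed, for zero data $\int_0^tu$ is again a solution, and testing its equation with $u$ gives $u=0$. By density, it now suffices to prove the estimates of the next two lemmas for regular solutions.

\begin{lemma}\label{scalar}
Let $y_0\in H^1(\Omega)$, $y_1\in L^2(\Omega)$, $F\in L^1(0,T;L^2)$ and $\psi\in L^2(\Sigma)$. The problem $\Box y=F$, $\partial_ny+\kappa\partial_ty=\psi$ with initial data $(y_0,y_1)$ has a unique solution in $C([0,T];H^1)\cap C^1([0,T];L^2)$, and
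\[
\sup_t(\|\partial_ty\|+\|\nabla y\|)+\|\partial_ty\|_\Sigma+\|\nabla_\Gamma y\|_\Sigma
\lesssim\|\nabla y_0\|+\|y_1\|+\|F\|_{L^1(0,T;L^2)}+\|\psi\|_\Sigma .
\]
If $\Omega$ is star-shaped, this holds uniformly in $T$ with $\|F\|_Q$ as the norm of $F$.
\end{lemma}

\begin{proof}
For a regular solution $\Delta y\in L^2(\Omega)$ and $\partial_ny\in L^2(\Gamma)$, so $\nabla y\in Y$. Let $\EE_0=\frac12(\|y_t\|^2+\|\nabla y\|^2)$. The energy identity and Lemma~\ref{rellich} give
\begin{gather*}
\EE_0'+\kappa\|y_t\|_\Gamma^2=(F,y_t)+\la\psi,y_t\ra,\\
\frac d{dt}(y_t,h\cdot\nabla y)=J(\nabla y)+\tfrac12\la h_n,y_t^2\ra+(F,h\cdot\nabla y)-K(\nabla y)-\tfrac12(y_t^2,\div h).
\end{gather*}
Here $J(\nabla y)\le M(\|y_t\|_\Gamma^2+\|\psi\|_\Gamma^2)-\frac\delta4\|\nabla_\Gamma y\|_\Gamma^2$. Add a small multiple of the second identity to the first and apply Gronwall's inequality.

For $h=x$ the last two terms of the second identity equal $\frac12\|\nabla y\|^2-\frac32\|y_t\|^2$. Let $\bar y$ be the mean of $y$ over $\Omega$. Add to the second identity the inequality
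\[
\frac d{dt}(y_t,y-\bar y)\le\|y_t\|^2-\|\nabla y\|^2+(F,y-\bar y)+\la\partial_ny,y-\bar y\ra .
\]
The quadratic interior terms now sum to $-\EE_0$. By the Poincar\'e and trace inequalities, $\tilde\EE_0=\EE_0+\epsilon(y_t,x\cdot\nabla y+y-\bar y)$ is comparable to $\EE_0$ for small $\epsilon$. For some $\epsilon'>0$ it satisfies
\[
\tilde\EE_0'+\epsilon'\bigl(\EE_0+\|y_t\|_\Gamma^2+\|\nabla_\Gamma y\|_\Gamma^2\bigr)\le M(\|F\|^2+\|\psi\|_\Gamma^2).
\]
Integration in time gives the uniform estimate.
\end{proof}

For a vector field $u$ we write $E=\partial_tu$, $H=\curl u$, $C=\div u$, and $\EE=\frac12(\|E\|^2+\|H\|^2+\|C\|^2)$.

\begin{lemma}\label{dir}
Let $u_0\in Y$, $u_1\in L^2(\Omega)$, $f\in L^1(0,T;L^2)$ and $g_\tau,c\in L^2(\Sigma)$. There is a unique solution of (\ref{wave}), (\ref{bct}) with these data and with $(\BB u)_n=c$. It satisfies
\begin{equation}\label{direst}
\sup_t\EE+\|E\|_\Sigma^2+\|\curl_\Gamma u_\tau\|_\Sigma^2\lesssim\EE(0)+\|f\|^2_{L^1(0,T;L^2)}+\|g_\tau\|_\Sigma^2+\|c\|_\Sigma^2 .
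\end{equation}
If $\Omega$ is star-shaped, this holds uniformly in $T$ with $\int_0^T\EE$ added on the left and $\|C\|_Q^2$ added on the right.
\end{lemma}

\begin{proof}
This is (\ref{abs}) with $W=Y$ and $\ell(v)=\la g_\tau,v\ra+\la c,v_n\ra$. Take a regular solution with $c\in C_c^\infty((0,T);H^{1/2}(\Gamma))$.

We first show that $C\in H^1(\Omega)$ and $H\in Y$. Put $z=\partial_t^2u-f$. Let $\tilde C\in H^1(\Omega)$ have trace $c$ and satisfy $\Delta\tilde C=\div z$. If $\phi\in H^1_0(\Omega)$ and $\Delta\phi\in L^2$, then $\nabla\phi\in Y$ has zero tangential trace, and (\ref{abs}) gives
\[
(C,\Delta\phi)=\la c,\partial_n\phi\ra-(z,\nabla\phi)=(\tilde C,\Delta\phi).
\]
Thus $C=\tilde C$. Testing (\ref{abs}) with smooth fields now gives $\curl H=\nabla C-z\in L^2$ and $H\times n=g_\tau-\kappa E_\tau\in L^2(\Gamma)$. Hence $H\in Y$.

The fields satisfy
\[
E_t=\nabla C-\curl H+f,\qquad H_t=\curl E,\qquad C_t=\div E,\qquad\div H=0 .
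\]
With $\Pi=H\times E+CE$ it follows that
\[
E\div E+\curl E\times E+\curl H\times H=\Pi_t+\curl(CH)-\tfrac12\nabla C^2+f\times H-Cf .
\]
Apply Lemma~\ref{rellich} to $E$ and $H$ and add. This gives
\begin{equation}\label{mom}
J(E)+J(H)+\tfrac12\la h_n,c^2\ra-\la c\,n\times H,h\ra=\frac d{dt}(\Pi,h)+(f\times H-Cf,h)+\mathcal R,
\end{equation}
where $\mathcal R=K(E)+K(H)+(CH,\curl h)+\frac12(C^2,\div h)$. The energy identity is
\[
\EE'+\kappa\|E_\tau\|_\Gamma^2=(f,E)+\la g_\tau,E\ra+\la c,E_n\ra .
\]
The last term is controlled through (\ref{mom}). Indeed, $|H_\tau|\le|g_\tau|+\kappa|E_\tau|$. So for small fixed $\epsilon>0$ the quantity $\tilde\EE=\EE-\epsilon(\Pi,h)$ is comparable to $\EE$, and
\[
\tilde\EE'+\tfrac\kappa2\|E_\tau\|_\Gamma^2+\tfrac{\epsilon\delta}8\bigl(\|E_n\|_\Gamma^2+\|H_n\|_\Gamma^2\bigr)
\le\epsilon\mathcal R+M\bigl(\|g_\tau\|_\Gamma^2+\|c\|_\Gamma^2+\|f\|\EE^{1/2}\bigr).
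\]
In general $|\mathcal R|\le M\EE$, and Gronwall's inequality gives (\ref{direst}). For $h=x$ we have $\mathcal R=-\EE+2\|C\|^2$, and integration gives the uniform version. Finally, $\|u(t)\|$ and $\|u_\tau(t)\|_\Gamma$ are bounded by integrating $E$ in time. Hence regular solutions converge in the required class when their data converge.
\end{proof}

\section{Well-posedness and constraint preservation}

It remains to choose $c$ so that (\ref{bcn}) holds. Formally, $C$ satisfies $\Box C=\div f$ and
\[
\partial_nC+\kappa\partial_tC=\partial_tg_n+\div_\Gamma g_\tau-f_n .
\]
The right side has one derivative too few for Lemma~\ref{scalar}, so we argue by duality.

Let $\TT$ be the set of $\phi\in C^\infty([0,T];H^1(\Omega))$ that vanish near $t=T$ and have $\nabla\phi\in C^\infty([0,T];Y)$. Put $\Psi\phi=\partial_n\phi-\kappa\phi_t$ and
\begin{align*}
\LL(\phi)={}&(u_1,\nabla\phi(0))+(\div u_0,\phi_t(0))-\kappa\la\div_\Gamma u_{0\tau},\phi(0)\ra\\
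&+\int_0^T\bigl((f,\nabla\phi)+\la g_\tau,\nabla_\Gamma\phi\ra+\la g_n,\phi_t\ra\bigr)\,dt .
\end{align*}
The third term does not change if a constant is added to $\phi(0)$. It is therefore at most $M\|u_0\|_X\|\nabla\phi(0)\|$ in absolute value. Lemma~\ref{scalar}, with time reversed, gives
\begin{equation}\label{Lbound}
|\LL(\phi)|\le M\DD\,\bigl(\|\Box\phi\|_Q+\|\Psi\phi\|_\Sigma\bigr),
\end{equation}
and $M$ is independent of $T$ if $\Omega$ is star-shaped. Regular solutions of the reversed problem belong to $\TT$. Hence
\begin{equation}\label{range}
\{(\Box\phi,\Psi\phi):\phi\in\TT\}\supset C_c^\infty((0,T);L^2(\Omega))\times C_c^\infty((0,T);L^2(\Gamma)).
\end{equation}

\begin{lemma}\label{dual}
Let $u$ be the solution of Lemma~\ref{dir}. Let $\rho=E_n+\kappa(c-\sigma)-g_n$ be the residual in (\ref{bcn}), where $\sigma=\div_\Gamma u_\tau$. Then for all $\phi\in\TT$,
\begin{equation}\label{dualid}
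\int_0^T\bigl((C,\Box\phi)+\la c,\Psi\phi\ra+\la\rho,\phi_t\ra\bigr)\,dt=-\LL(\phi).
\end{equation}
\end{lemma}

\begin{proof}
Use $v=\nabla\phi(t)$ in (\ref{weak}):
\[
\frac d{dt}(E,\nabla\phi)-(E,\nabla\phi_t)+(C,\Delta\phi)+\kappa\la E_\tau,\nabla_\Gamma\phi\ra
=(f,\nabla\phi)+\la g_\tau,\nabla_\Gamma\phi\ra+\la c,\partial_n\phi\ra .
\]
Green's formula for $u$ and the definition of $\sigma$ give
\begin{gather*}
(E,\nabla\phi_t)=-\frac d{dt}(C,\phi_t)+(C,\phi_{tt})+\la E_n,\phi_t\ra,\\
\la E_\tau,\nabla_\Gamma\phi\ra=-\frac d{dt}\la\sigma,\phi\ra+\la\sigma,\phi_t\ra .
\end{gather*}
Substitute these, use $E_n-\kappa\sigma=\rho+g_n-\kappa c$, and integrate over $(0,T)$.
\end{proof}

\begin{theorem}\label{main}
Let $\Omega$ be a bounded Lipschitz domain. For all $u_0\in X$, $u_1\in L^2(\Omega)$, $f\in L^1(0,T;L^2)$ and $g\in L^2(\Sigma)$, the problem (\ref{wave}), (\ref{bct}), (\ref{bcn}) has a unique solution. It belongs to $C([0,T];X)$, and
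\begin{multline}\label{est}
\sup_{0\le t\le T}\bigl(\|u\|_X+\|\partial_tu\|\bigr)+\|\partial_tu\|_\Sigma+\|\BB u\|_\Sigma\\
+\|\curl_\Gamma u_\tau\|_\Sigma+\|\div_\Gamma u_\tau\|_\Sigma\le M\DD .
\end{multline}
\end{theorem}

\begin{proof}
By (\ref{Lbound}), (\ref{range}) and the Riesz theorem, there is a unique $c\in L^2(\Sigma)$ with
\[
\int_0^T\la c,\Psi\phi\ra\,dt=-\LL(\phi)\qquad\text{for all }\phi\in\TT\text{ with }\Box\phi=0 .
\]
Let $u$ be the solution of Lemma~\ref{dir} for this $c$. By (\ref{dualid}), $\int_0^T\la\rho,\phi_t\ra\,dt=0$ for all these $\phi$.

Given $\zeta\in C_c^\infty((0,T)\times\R^3)$, put $Z=-\int_t^T\zeta$. Solve the Dirichlet problem $\Box\phi=0$, $\phi|_\Sigma=Z$, backwards from zero data at $t=T$. The function $\Box Z$ is smooth and vanishes near $T$, so Duhamel's formula gives $\phi-Z\in C^\infty([0,T];H^1_0)$. Since $\Delta\phi=\phi_{tt}$ and $(\nabla\phi)_\tau=(\nabla Z)_\tau$, we have $\phi\in\TT$. Therefore $\int_0^T\la\rho,\zeta\ra\,dt=0$. Restrictions of smooth functions are dense in $H^1(\Gamma)$, so $\rho=0$. This proves existence.

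Conversely, any solution is the one given by Lemma~\ref{dir} with $c=(\BB u)_n$, and it has $\rho=0$. Then (\ref{Lbound})--(\ref{dualid}) imply
\begin{equation}\label{Cest}
\|C\|_Q+\|c\|_\Sigma\le M\DD .
\end{equation}
Lemma~\ref{dir} now bounds $\EE$, $\partial_tu|_\Sigma$, $\BB u$ and $\curl_\Gamma u_\tau$. Equation (\ref{bcn}) bounds $\|\sigma\|_\Sigma$, and (\ref{sigma}) completes (\ref{est}). Uniqueness follows.
\end{proof}

\begin{theorem}\label{pres}
Put $G(t)=u_1+\int_0^tf$ and $Z(t)=\kappa u_{0\tau}+\int_0^tg_\tau$. Suppose that
\[
\div u_0=0,\qquad\div G=0,\qquad g_n=G\cdot n-\div_\Gamma Z .
\]
Then the solution of Theorem~\ref{main} satisfies $\div u\equiv0$.
\end{theorem}

\begin{proof}
Integration by parts in time gives
\[
\LL(\phi)=(\div u_0,\phi_t(0))+\int_0^T\bigl(-(G,\nabla\phi_t)+\la g_n+\div_\Gamma Z,\phi_t\ra\bigr)\,dt=0 .
\]
By (\ref{range}) and (\ref{dualid}), $C=0$.
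\end{proof}

For $f=0$ these are the time-integrated compatibility conditions of \cite[Theorem~5]{A}, with the divergence taken on all of $\Gamma$.

\begin{theorem}\label{decay}
If $\Omega$ is star-shaped, then $M$ in (\ref{est}) is independent of $T$. If also $f=0$ and $g=0$, then $\|u(t)\|_X+\|\partial_tu(t)\|\le Me^{-\lambda t}\DD$ for some $\lambda>0$ depending only on $\Omega$ and $\kappa$.
\end{theorem}

\begin{proof}
Now (\ref{Cest}) is uniform in $T$. The uniform part of Lemma~\ref{dir}, with (\ref{bcn}) and (\ref{sigma}), then bounds all boundary terms in (\ref{est}) uniformly. It also bounds the supremum and the time integral of $\EE+\|\sigma\|^2_{H^{-1/2}(\Gamma)}$ by $M\DD^2$.

This quantity controls $\|u\|_X^2$. Indeed, $\Gamma$ is a Lipschitz sphere, so the Hodge decomposition on $\Gamma$ \cite{BCS} gives
\[
\|u_\tau\|_\Gamma\lesssim\|\div_\Gamma u_\tau\|_{H^{-1}(\Gamma)}+\|\curl_\Gamma u_\tau\|_{H^{-1}(\Gamma)}\lesssim\|\sigma\|_{H^{-1/2}(\Gamma)}+\|\curl u\| .
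\]
Lemma~\ref{rellich} with $h=x$ gives $\|u\|\lesssim\|u_\tau\|_\Gamma+\|\curl u\|+\|\div u\|$.

For $f=0$, $g=0$, the solution semigroup $S(t)$ on $X\times L^2$ is thus bounded, and $\int_0^\infty\|S(t)U\|^2dt\le M\|U\|^2$. Hence $t\|S(t)\|^2\le M$. So $\|S(t_0)\|<1$ for some $t_0$, which gives exponential decay.
\end{proof}

\begin{remark}
On a polyhedron, a field $u_0\in H^2(\Omega)^3$ need not satisfy the edge condition. In that case apply Theorem~\ref{main} to $u-u_0$, with $\Delta u_0$ and the values of (\ref{face}) on $u_0$ moved into the data. This gives a solution of (\ref{face}) for which $[u_\tau]_e$ keeps its initial value.
\end{remark}

\section{The full gradient estimate}

Let $V$ be the space of tangential fields $v\in L^2(\Gamma)$ with $\div_\Gamma v,\curl_\Gamma v\in L^2(\Gamma)$. Theorem~\ref{main} shows that $u_\tau\in L^2(0,T;V)$. On a convex polyhedron such fields can be completed to $H^1(\Gamma)$ fields by adding a normal component.

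\begin{lemma}\label{lift}
Let $\Omega$ be a convex polyhedron. There is a bounded tangential field $m$ such that $Rv=v+(m\cdot v)n$ satisfies $\|Rv\|_{H^1(\Gamma)}\lesssim\|v\|_V$.
\end{lemma}

\begin{proof}
Away from the vertices, $\Gamma$ is locally isometric to the plane, as one sees by unfolding adjacent faces. In these charts $\div_\Gamma$ and $\curl_\Gamma$ are the planar operators, so $v$ is locally $H^1$. In particular, the component of $v$ along an edge is the same on both sides, and $[v]_e=0$. Let $r$ be the distance to the vertices. We claim that
\begin{equation}\label{hardy}
\|v/r\|_\Gamma+\sum_j\|\nabla_\Gamma v\|_{\Gamma_j}\lesssim\|v\|_V .
\end{equation}

After a cutoff we may work on the cone at one vertex. It has polar coordinates $(r,\vartheta)$ with period $\Theta$ in $\vartheta$, and $\Theta<2\pi$ by convexity. Expand $\zeta=v_r+iv_\vartheta$ and $F=\div_\Gamma v+i\curl_\Gamma v$ in the modes $e^{i\mu\vartheta}$, $\mu\in(2\pi/\Theta)\mathbb Z$. Then
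\[
(r\partial_r+1+\mu)\zeta_\mu=rF_\mu\in L^2(dr/r).
\]
Either $\mu\ge0$ or $\mu\le-2\pi/\Theta<-1$, so $|1+\mu|\gtrsim1+|\mu|$. The Fourier transform in $\log r$ gives a solution $\tilde\zeta_\mu$ with
\[
(1+|\mu|)\|\tilde\zeta_\mu\|_{L^2(dr/r)}+\|r\partial_r\tilde\zeta_\mu\|_{L^2(dr/r)}\lesssim\|rF_\mu\|_{L^2(dr/r)} .
\]
The difference $\zeta_\mu-\tilde\zeta_\mu$ is a multiple of $r^{-1-\mu}$. For $\mu\ge0$ this power is not in $L^2(r\,dr)$ near $0$. For $\mu<-1$ it is not in $L^2(dr/r)$ at infinity. So the multiple is zero, and summing over $\mu$ proves (\ref{hardy}).

On a face $\Gamma_j$ put
\[
m=-\sum_{e\subset\partial\Gamma_j}\theta_e\chi_e\nu_{j,e},\qquad
\chi_e(x)=\frac{\operatorname{dist}(x,\partial\Gamma_j\setminus e)}{\operatorname{dist}(x,e)+\operatorname{dist}(x,\partial\Gamma_j\setminus e)},
\]
where $\nu_{j,e}$ is the outward conormal at $e$. Since $|\nabla_\Gamma m|\lesssim1/r$, (\ref{hardy}) bounds $Rv$ in $H^1(\Gamma_j)$. On an edge $e=\overline\Gamma_1\cap\overline\Gamma_2$, the part of $Rv|_{\Gamma_j}$ perpendicular to $e$ is $(v\cdot\nu_j)(\nu_j-\theta_en_j)$. By (\ref{geom}) and $[v]_e=0$, it is the same for $j=1,2$. Hence $Rv\in H^1(\Gamma)$.
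\end{proof}

\begin{theorem}\label{grad}
Let $\Omega$ be a convex polyhedron. Then $X$ embeds continuously in $H^1(\Omega)^3$. The solution of Theorem~\ref{main} belongs to $C([0,T];H^1)$, and
\[
\sup_{0\le t\le T}\bigl(\|u\|_{H^1(\Omega)}+\|\partial_tu\|\bigr)\le M\DD
\]
with $M$ independent of $T$.
\end{theorem}

\begin{proof}
By Theorem~\ref{decay} it suffices to prove the embedding. Given $u_0\in X$, solve the problem for $T=1$ with all other data zero. By (\ref{est}) and Lemma~\ref{lift},
\[
Ru_\tau\in L^2(0,1;H^1(\Gamma))\cap H^1(0,1;L^2(\Gamma))\subset C([0,1];H^{1/2}(\Gamma)).
\]
Thus $Ru_{0\tau}$ is the trace of a field $w$ with $\|w\|_{H^1(\Omega)}\lesssim\|u_0\|_X$. The field $u_0-w\in Y$ has zero tangential trace. On a convex domain such fields satisfy $\|\cdot\|_{H^1(\Omega)}\lesssim\|\cdot\|_Y$ \cite[Theorem~2.17]{ABDG}.
\end{proof}

\begin{remark}
No condition is placed on $\div f$. By iteration on short time intervals, one may therefore add to (\ref{wave}) any linear lower order terms with bounded measurable coefficients. The lack of control over such terms is the objection to curl--divergence estimates discussed in \cite[Section~6]{A}.
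\end{remark}

\section{The Kreiss estimate on polyhedra}

In this section $\Omega$ is a convex polyhedron. For $U\in H^1(\Omega)^3$ with $\Delta U\in L^2$, we define $\BB U$ by (\ref{green}) with $v\in H^1$. For smooth fields, integration by parts gives $a(U,v)-(\nabla U,\nabla v)=\la DU,v\ra$, where
\[
(DU)_i=\sum_j(n_i\partial_j-n_j\partial_i)U_j
\]
involves only tangential derivatives. The left side depends only on the traces. By approximation, the identity holds for $U,v\in H^1(\Omega)^3$ whenever $U|_\Gamma\in H^1(\Gamma)$. In that case
\begin{equation}\label{null}
\BB U=\partial_nU+DU .
\end{equation}

We use the following elliptic results, each with its corresponding estimate. A star denotes the nontangential maximal function.
\begin{enumerate}
\item[(E1)] The harmonic extension $U$ of a function in $L^2(\Gamma)$ has $U^*\in L^2(\Gamma)$. Every harmonic function with $U^*\in L^2(\Gamma)$ belongs to $H^{1/2}(\Omega)$. If $U|_\Gamma\in H^1(\Gamma)$, then $\partial_nU\in L^2(\Gamma)$. See \cite[Section~5]{JK}.
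\item[(E2)] If $q\in H^1_0(\Omega)$ and $\Delta q\in L^2(\Omega)$, then $q\in H^2(\Omega)$. If moreover $\Delta q\in H^{1/2}(\Omega)$ and all $\omega_e<2\pi/3$, then $q\in H^{5/2}(\Omega)$ \cite[\S18]{D}. (The edge exponents $\pi/\omega_e$ then exceed $3/2$, and the vertex exponents exceed $1$ by convexity.)
\item[(E3)] A divergence-free field in $H^{1/2}(\Omega)$ is the curl of a field in $H^{3/2}(\Omega)$ \cite{CM}.
\item[(E4)] Let $p\in H^1(\Gamma)$ and $w\in H^1(\Gamma)^3$ satisfy $\nabla_\Gamma p=w_\tau$. Then there is a biharmonic $P$ with $P=p$ and $\nabla P=w$ on $\Gamma$, and with $(\nabla^2P)^*\in L^2(\Gamma)$ \cite{V}. For this description of the boundary arrays see \cite[Ch.~3]{MM}.
\end{enumerate}
Since the faces are flat, the trace maps $H^{3/2}(\Omega)$ continuously into $H^1(\Gamma)$.

The first lemma reduces the problem, uniformly in the frequency, to a static one.

\begin{lemma}\label{compare}
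Let $\xi\in\R$ and $k=1+|\xi|$. Let $v\in H^1(\Omega)$ satisfy $\Delta v+\xi^2v=F\in L^2(\Omega)$, and let $U$ be the harmonic extension of $v|_\Gamma$. Then, uniformly in $\xi$,
\[
\|\partial_n(v-U)\|_\Gamma\lesssim N:=\|F\|+\|\nabla v\|+k\|v\|+k\|v\|_\Gamma .
\]
\end{lemma}

\begin{proof}
We may take $v$ real. Let $d_j$ be the distance to the plane of $\Gamma_j$, and let $\Omega_s=\{x\in\Omega:\min_jd_j<s\}$. Choose a smooth $\eta$ equal to $1$ on $\Omega_{1/k}$ and to $0$ outside $\Omega_{2/k}$, with $|\nabla^i\eta|\lesssim k^i$ for $i\le2$. Put $w=v-\eta U$. Then $w\in H^2\cap H^1_0$, $w=v-U$ near $\Gamma$, and
\[
\Delta w+\xi^2w=F-G,\qquad G=2\nabla\eta\cdot\nabla U+(\Delta\eta+\xi^2\eta)U .
\]
By (E1), $\|U\|_{\Omega_{3/k}}\lesssim k^{-1/2}\|v\|_\Gamma$. Using interior gradient estimates on the support of $\nabla\eta$, and $\|\nabla U\|\le\|\nabla v\|$, we get
\[
k^{-1/2}\|G\|+\|\nabla w\|+k\|w\|\lesssim N .
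\]

For smooth $A$, integration by parts gives the Morawetz identity
\begin{multline}\label{mor}
(F-G,\ \nabla A\cdot\nabla w+\tfrac12w\Delta A)\\
=\tfrac12\int_\Gamma\partial_nA\,|\partial_nw|^2-\int_\Omega\nabla^2A(\nabla w,\nabla w)+\tfrac14\int_\Omega w^2\Delta^2A .
\end{multline}
Put $L=k^{1/2}\|\nabla w\|_{\Omega_{2/k}}+k^{3/2}\|w\|_{\Omega_{3/k}}$, and note that $G$ vanishes outside $\Omega_{2/k}$. If $|\nabla A|\lesssim1$ and $|\Delta A|\lesssim k$, the left side of (\ref{mor}) is $O(N^2+NL)$. The choice $A=|x|^2/2$ gives
\begin{equation}\label{dn}
\|\partial_nw\|_\Gamma^2\lesssim N^2+NL .
\end{equation}

Next take $A=d_j-k^{-1}\log s$, where $s=1+kd_j$. Then $\nabla^2A=ks^{-2}\,n_j\otimes n_j$ and $\Delta^2A=6k^3s^{-4}$. By convexity, $w$ extended by zero lies in $H^1_0$ of the half-space bounded by the plane of $\Gamma_j$. Hardy's inequality on lines normal to this plane gives
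\[
\int_\Omega s^{-2}|n_j\cdot\nabla w|^2\ge\tfrac94k^2\int_\Omega s^{-4}w^2 .
\]
Since $\frac94>\frac64$, (\ref{mor}) and (\ref{dn}) yield $k^3\int_\Omega s^{-4}w^2\lesssim N^2+NL$. Summing over $j$, we obtain $k^3\|w\|^2_{\Omega_{3/k}}\lesssim N^2+NL$.

Caccioppoli's inequality gives
\[
k\|\nabla w\|^2_{\Omega_{2/k}}\lesssim k^3\|w\|^2_{\Omega_{3/k}}+k^{-1}\|F-G\|^2 .
\]
Hence $L^2\lesssim N^2+NL$, so $L\lesssim N$. Now (\ref{dn}) proves the lemma.
\end{proof}

\begin{lemma}\label{static}
Suppose that all $\omega_e<2\pi/3$. Let $U\in H^1(\Omega)^3$ be harmonic, with $\BB U\in L^2(\Gamma)$ and $U_\tau=w_\tau$ for some $w\in H^1(\Gamma)^3$. Then
\[
\|U\|_{H^1(\Gamma)}\lesssim\|\BB U\|_\Gamma+\|w\|_{H^1(\Gamma)}+\|U\|_{H^1(\Omega)} .
\]
\end{lemma}

\begin{proof}
By (E1) and (\ref{null}) we may subtract the harmonic extension of $w$ and assume $U_\tau=0$. Then $\curl U$ is orthogonal to all gradients. For a scalar $\phi$ and a vector $\Phi$ in $H^2\cap H^1_0$ we therefore have
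\begin{gather*}
(\div U,\Delta\phi)=a(U,\nabla\phi)=\la(\BB U)_n,\partial_n\phi\ra,\\
(\curl U,\Delta\Phi)=-a(U,\curl\Phi)=\la n\times\BB U,\partial_n\Phi\ra .
\end{gather*}
These identities say that $\div U$ and $\curl U$ are the harmonic extensions of $(\BB U)_n$ and $n\times\BB U$. By (E1) both lie in $H^{1/2}(\Omega)$.

By (E3), $U=y+\nabla p$ with $y\in H^{3/2}(\Omega)$ and $p\in H^2(\Omega)$ of mean zero. On $\Gamma$ we have $y\in H^1(\Gamma)$ and $\nabla_\Gamma p=-y_\tau$. Let $P$ be given by (E4) for the pair $(p,-y)$. Then $P\in H^2(\Omega)$, and $\Delta P\in H^{1/2}(\Omega)$ by (E1). The function $q=p-P$ lies in $H^1_0(\Omega)$, and
\[
\Delta q=\div U-\div y-\Delta P\in H^{1/2}(\Omega).
\]
So $q\in H^{5/2}(\Omega)$ by (E2). On $\Gamma$ we have $U=y+\nabla P+\nabla q=\nabla q$, which belongs to $H^1(\Gamma)$. Each step is bounded by the right side of the stated estimate.
\end{proof}

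\begin{theorem}\label{kreiss}
Let $\Omega$ be a polyhedron with all dihedral angles less than $2\pi/3$. Then the solution of Theorem~\ref{main} satisfies the Kreiss estimate
\[
\sup_{0\le t\le T}\bigl(\|u\|_{H^1(\Omega)}+\|\partial_tu\|\bigr)+\|\partial_tu\|_\Sigma+\|\nabla_\Gamma u\|_\Sigma+\|\partial_nu\|_\Sigma\le M\DD .
\]
\end{theorem}

\begin{proof}
By Theorems~\ref{main} and~\ref{grad} and by (\ref{null}), it suffices to bound $u$ in $L^2(0,T;H^1(\Gamma))$. Extend $f$ and $g$ by zero and solve up to time $T+1$. Let $y$ be the componentwise solution of Lemma~\ref{scalar} with data $(u_0,u_1,f)$ and $\psi=0$. Then $y\in H^1(\Sigma)$ and $\BB y=\partial_ny+Dy\in L^2(\Sigma)$, with norms at most $M\DD$.

Let $\chi(t)$ be smooth, equal to $1$ for $t\le T$ and to $0$ for $t\ge T+\frac12$. Put $z=\chi(u-y)$ and $w=\chi(Ru_\tau-y)$, both extended by zero to $t\in\R$. Then $z_\tau=w_\tau$. Since $u-y$ has zero initial data and zero source,
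\begin{multline*}
\|z\|_{H^1(\R\times\Omega)}+\|\Box z\|_{\R\times\Omega}+\|z\|_{H^1(\R;L^2(\Gamma))}\\
+\|\BB z\|_{\R\times\Gamma}+\|w\|_{L^2(\R;H^1(\Gamma))}\lesssim\DD .
\end{multline*}

Take the Fourier transform in $t$. For almost every frequency $\xi$ we have $\Delta\hat z+\xi^2\hat z=-\widehat{\Box z}$ and $\BB\hat z=\widehat{\BB z}$. Let $U$ be the harmonic extension of $\hat z|_\Gamma$. By (\ref{null}), $\BB U=\BB\hat z-\partial_n(\hat z-U)$. Lemmas~\ref{compare} and~\ref{static} give
\[
\|\hat z\|_{H^1(\Gamma)}\lesssim\|\BB\hat z\|_\Gamma+\|\hat w\|_{H^1(\Gamma)}+\|\widehat{\Box z}\|+\|\nabla\hat z\|+(1+|\xi|)\bigl(\|\hat z\|+\|\hat z\|_\Gamma\bigr).
\]
Plancherel's theorem completes the proof.
\end{proof}

\section{Edge instabilities}

The geometric hypotheses of Theorems~\ref{grad} and~\ref{kreiss} are necessary. The examples come from the classical edge singularities of electric fields \cite{CD2}.

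\begin{theorem}\label{sharp}
Let $\Omega$ be a polyhedron. If some $\omega_e\ge2\pi/3$, there are admissible data with $u_0=u_1=0$ whose solution is not in $L^2(0,T;H^1(\Gamma))$. If some $\omega_e>\pi$, there are such data with $u(t)\notin H^1(\Omega)$ for all $t>0$.
\end{theorem}

\begin{proof}
Use cylindrical coordinates $(r,\vartheta,x_3)$, $0<\vartheta<\omega_e$, near an interior point of $e$. Put $\lambda=\pi/\omega_e$, so that $\lambda>\frac12$ and $\lambda\ne1$. Let
\[
S=\eta_1(r)\eta_2(x_3)\,r^\lambda\sin\lambda\vartheta,
\]
where $\eta_1,\eta_2$ are smooth cutoffs with small support, equal to $1$ near $0$. Then $S$ and $\Delta S$ belong to $H^1_0(\Omega)$, and $\nabla S\in Y$ has zero tangential trace. So $u=t^2\nabla S$ is the solution of Theorem~\ref{main} with $\BB u=0$ and
\[
f=2\nabla S-t^2\nabla\Delta S,\qquad g_\tau=0,\qquad g_n=2t\,\partial_nS .
\]
Near the edge, $\partial_r\partial_nS$ and $|\nabla^2S|$ are of exact order $r^{\lambda-2}$. This is not square integrable on $\Gamma$ if $\lambda\le\frac32$, and not square integrable in $\Omega$ if $\lambda<1$.
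\end{proof}

Thus the Kreiss estimate holds on boxes and on the regular tetrahedron, octahedron and dodecahedron. It fails on the regular icosahedron and on a regular hexagonal prism, although it holds for the half-space of each face.

Finally we show that the edge condition cannot be omitted. Call $u$ a \emph{face solution} if it solves (\ref{wave}), has $u_\tau\in L^2(0,T;H^1(\Gamma_j))$ for each $j$, and satisfies (\ref{bct}), (\ref{bcn}) almost everywhere with the facewise divergence. This is the problem (\ref{wave}), (\ref{face}) with nothing imposed on the edges.

\begin{theorem}\label{nonu}
Let $\Omega$ be a convex polyhedron. The face solutions in $C([0,T];H^1)$ with $u_0=u_1=0$, $f=0$ and $g=0$ form an infinite-dimensional space. Every nonzero element has $\div u\not\equiv0$.
\end{theorem}

\begin{proof}
Let $\tilde u\in C_c^\infty((0,T)\times\R^3)^3$. Let $u'$ be the solution of Theorem~\ref{main} with zero initial data, $f=\Box\tilde u$, and $g$ equal to the left sides of (\ref{face}) evaluated on $\tilde u$. By Theorem~\ref{grad} and (\ref{hardy}), $u=\tilde u-u'$ is a face solution in $C([0,T];H^1)$ with zero data. Since $[u'_\tau]_e=0$, (\ref{geom}) gives
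\[
[u_\tau]_e=\theta_e\,\tilde u\cdot(n_1+n_2).
\]
This can be any function in $C_c^\infty((0,T)\times e)$, which proves the first claim.

Now let $u$ be a face solution with zero data and $\div u=0$. For $\phi\in H^2\cap H^1_0$, test (\ref{weak}) with $\nabla\phi$ to get $\la(\BB u)_n,\partial_n\phi\ra=0$. Every smooth function compactly supported in a face occurs as $\partial_n\phi$, so $(\BB u)_n=0$. By Lemma~\ref{dir}, $u=0$.
\end{proof}

\begin{remark}
On a box, Theorem~\ref{kreiss} shows that the solutions just constructed even have their full gradient in $L^2(\Sigma)$. The uniqueness statement of \cite[Theorem~7]{A} must therefore be read in the class used in its proof, where $C$ has finite wave energy. With the conditions imposed face by face, it does not hold in the class $u,\curl u,\div u\in L^2$.
\end{remark}

\end{document}
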